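\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Ac{{\cal A}}
\def\Bc{{\cal B}}
\def\Dc{{\cal D}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}

\begin{document}

\title{Minimum Cost Flows over Time\\ with Irrational Transit Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider continuous-time minimum cost flow problems in which arcs have transit times and the stock at each node must remain nonnegative. For rational transit times, a theorem of Pullan provides an optimal flow with finitely many breakpoints. We show that this fails for arbitrary transit times, even in the classical model: on a network with four nodes and constant capacities and costs, no optimal flow is piecewise continuous or of bounded variation. With time-dependent supplies, every irrational ratio of transit times gives a counterexample. We also prove that the rationality assumption can be moved from the transit times to the costs. If the data are piecewise constant and the costs are rational, every feasible problem has a piecewise constant optimal flow, whatever the transit times.
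\end{abstract}

\section{Introduction}

A flow over time prescribes the rate at which a commodity enters each arc of a network at each instant. The commodity leaves the arc after a fixed transit time and may wait at the nodes. The model goes back to Ford and Fulkerson \cite{FF} and is used in transportation, evacuation and production planning (see e.g. \cite{HT,FS}). In continuous time it is a linear control problem with delays and with a state constraint, since no stock may become negative.

Weak compactness gives an optimal flow with measurable rates. An operator, however, can change the rates only finitely many times. A basic question is therefore whether some optimal flow has finitely many breakpoints.

Without transit times, the problem is a separated continuous linear program. The question was studied in that setting by Anderson and Philpott \cite{AP} and by Pullan \cite{P95}: piecewise analytic data give a piecewise analytic optimum, and piecewise constant rates and costs give a piecewise constant one. Pullan \cite{P97} extended these results to problems with transit times, provided that the latter are rational. His proof cuts the horizon into periods of a common length and stacks them to obtain a problem without delays, so it needs a common unit of time. Rational transit times are also assumed in the strong duality theorem of Koch and Nasrabadi \cite{KN14}, and in their existence result for shortest paths with possibly negative transit times \cite{KN11}.

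There are reasons to suspect that this assumption is only technical. The continuous-time max-flow min-cut theorem does not need it \cite{Ph}. The maximum flows of \cite{FF} and the transshipments of Hoppe and Tardos \cite{HT}, carried over to continuous time by Fleischer and Tardos \cite{FT}, have a number of breakpoints bounded independently of the transit times. These constructions do not handle costs, which make the problem NP-hard \cite{KW}. As far as we know, the question has remained open for minimum cost flows with arbitrary transit times, even with constant data.

We answer it in the negative. Theorem \ref{constant} gives a network with one source, one sink and constant data in which every optimal flow has infinitely many discontinuities and infinite variation. Subsection \ref{example} and Theorem \ref{every} show that the piecewise constant and the piecewise analytic forms of Pullan's theorem each fail for every irrational ratio of transit times. The idea is to choose costs which forbid waiting, so that an optimal flow must match a supply with a demand using finitely many translations. An invariant of the kind used in the theory of scissors congruence \cite{HG} then rules out finitely many breakpoints. To show that a matching nevertheless exists, we use the averaging construction of Marks and Unger \cite{MU}, which builds on the discrepancy method of Laczkovich \cite{L}.

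The costs in these examples are irrational, and we prove that they have to be. For piecewise constant data and rational costs, Theorem \ref{positive} provides a piecewise constant optimal flow with no condition on the transit times. We first show that the dual problem has integer solutions with a bounded number of jumps. These jumps locate the times at which the state constraint binds for all optimal flows. They also show that a breakpoint placed at such a time forces only finitely many others. We can then average a suitable optimal flow over a finite partition without violating the constraint.

Section 2 states the problem and gives a first example. Section 3 treats rational costs. Section 4 contains the networks whose optimal flows have infinitely many breakpoints. Two results on rotations of the circle and the proof of the bound on dual solutions are given in the Appendix.

\section{Problem formulation}

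\subsection{Flows over time under storage constraints}

We fix a horizon $T>0$ and a finite directed graph $(V,E)$ without loops. Parallel arcs are allowed, and we write $e=(v,w)$ if $e$ goes from $v$ to $w$. Each arc has a transit time $\tau_e\in[0,T)$.

\paragraph{Data.} The arc $e$ has a capacity $u_e\ge0$ and a unit cost $c_e$, which are bounded measurable functions on $[0,T-\tau_e)$. The node $v$ has a bounded measurable supply rate $r_v$ on $[0,T)$, negative values being demands. All these functions are extended by zero to $\R$.

\paragraph{Flows.} Let $\Bc$ be the set of families $f=(f_e)_{e\in E}$ of measurable functions with $0\le f_e\le u_e$. Functions that agree almost everywhere are identified. The stock at $v$ is
\[
y^f_v(t)=\int_0^t\Big(r_v(s)+\sum_{e\text{ enters }v}f_e(s-\tau_e)-\sum_{e\text{ leaves }v}f_e(s)\Big)ds .
\]

\paragraph{State constraint and value.} The set of feasible flows is
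\[
\Ac=\big\{f\in\Bc:\ y^f_v(t)\ge0\text{ for all }(v,t)\in V\times[0,T]\big\},
\]
and the problem is
\begin{equation}\label{P}
m=\inf_{f\in\Ac}J(f),\qquad J(f)=\sum_{e\in E}\int c_e(t)f_e(t)\,dt .
\end{equation}
The set $\Ac$ is convex and weak-$*$ compact, so an optimal flow exists if $\Ac\neq\emptyset$.

\paragraph{The classical problem.} Here capacities and costs are constant, and an amount $D$ must be sent from a source $a$ to a sink $z$ within the horizon at minimum cost. This is a case of \eqref{P} with piecewise constant data. Indeed, it suffices to add an initial period during which $D$ is supplied at $a$ and a final period during which $D$ is withdrawn at $z$, the arcs being closed during both.

\subsection{Lack of piecewise constant solutions}\label{example}

Take $T=4$, $V=\{v,w\}$ and numbers $\alpha_1,\dots,\alpha_n\in(0,1)$. We join $v$ to $w$ by $2n+1$ arcs with transit times
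\[
1,\qquad \alpha_i,\qquad 1+\alpha_i\qquad(1\le i\le n).
\]
Each arc $e$ has capacity $2K$ and cost $2-\tau_e$, so that faster arcs are more expensive.

Suppose that $\int(r_v+r_w)=0$. A feasible flow then has $y^f_v(T)=y^f_w(T)=0$, hence $\sum_e\int f_e=\int r_v$. Fubini's theorem gives
\[
\int_0^T(y^f_v+y^f_w)\,dt=-\int t\,(r_v+r_w)\,dt-\sum_e\tau_e\int f_e\,dt ,
\]
and therefore
\begin{equation}\label{moment}
J(f)=2\int r_v\,dt+\int t\,(r_v+r_w)\,dt+\int_0^T(y^f_v+y^f_w)\,dt .
\end{equation}
For a bounded $1$-periodic function $h$, we choose
\begin{equation}\label{supply}
r_v=\big((n+1)K+h\big)\1_{[1,2)},\qquad r_w=-(n+1)K\,\1_{[2,3)} .
\end{equation}

\begin{Lemma}\label{gadget}
Suppose that there are bounded measurable $1$-periodic functions $g_i$ such that
\begin{equation}\label{cob}
h=\sum_{i=1}^n\big(g_i-g_i(\cdot-\alpha_i)\big),
\end{equation}
and that $K\ge\|h\|_\infty+\sum_i\|g_i\|_\infty$. Then there is a flow $f\in\Bc$ without storage, that is, with
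\begin{equation}\label{match}
\sum_ef_e=r_v\quad\text{and}\quad\sum_ef_e(\cdot-\tau_e)=-r_w\quad\text{a.e. on }\R .
\end{equation}
The optimal flows are exactly the elements of $\Bc$ satisfying \eqref{match}.
\end{Lemma}

\begin{proof}
At time $t\in[1,2)$, send the rate $K+g_i(t)$ on the arc with transit time $1+\alpha_i$ if $t<2-\alpha_i$, and on the arc with transit time $\alpha_i$ otherwise. This flow reaches $w$ during $[2,3)$ at the rate $K+g_i(\cdot-\alpha_i)$. Send the remaining supply $K+h-\sum_ig_i$ on the arc with transit time $1$. All rates lie in $[0,2K]$, and \eqref{cob} gives \eqref{match}. Since $h$ has mean zero, \eqref{moment} applies and gives the last assertion.
\end{proof}

Now let $n=1$, let $\alpha_1=\alpha$ be irrational, and take $K=2$ and $h=\1_{[0,\alpha)}-\alpha$ on $[0,1)$. Then \eqref{cob} holds with $g_1(t)=-\{t\}$, where $\{t\}$ is the fractional part.

By \eqref{match}, an optimal flow uses the arc with transit time $1+\alpha$ only during $[1,2-\alpha)$, and the arc with transit time $\alpha$ only during $[2-\alpha,2)$. Write the sum of these two rates as $K+g$ and extend $g$ periodically. Then \eqref{match} gives $g-g(\cdot-\alpha)=h$. Thus $g-g_1$ is invariant under an irrational rotation, hence constant. The data are piecewise constant, but no optimal flow is.

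\section{The problem with rational costs}

By a step function we mean a right-continuous piecewise constant function with finitely many jumps. In this section we assume the following.

\medskip
\noindent\textbf{(H1)} The functions $u_e$, $c_e$ and $r_v$ are step functions, and $\Ac\ne\emptyset$.

\medskip
\noindent\textbf{(H2)} The functions $c_e$ take rational values.

\medskip
\noindent Multiplying $J$ by a constant, we suppose that the costs are integers.

\subsection{The dual problem}

A \emph{potential} is a family $\pi=(\pi_v)_{v\in V}$ of nonincreasing step functions on $[0,T]$ with $\pi_v(T)=0$. Equivalently, $\pi_v(t)=\nu_v((t,T])$ for a nonnegative finitely supported measure $\nu_v$ on $(0,T]$. The jump of $\pi$ at $(v,t)$ is $\nu_v(\{t\})$. For $e=(v,w)$ and $t\in[0,T-\tau_e)$, define the reduced cost
\[
\rho^\pi_e(t)=c_e(t)+\pi_v(t)-\pi_w(t+\tau_e),
\]
and set
\[
G(\pi)=\sum_v\int r_v\pi_v\,dt+\sum_e\int u_e(\rho^\pi_e)^-dt .
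\]
For $f\in\Bc$, integration by parts gives
\begin{equation}\label{gap}
J(f)+G(\pi)=\sum_v\int y^f_v\,d\nu_v+\sum_e\int\big(f_e(\rho^\pi_e)^++(u_e-f_e)(\rho^\pi_e)^-\big)dt .
\end{equation}
Hence $-G(\pi)$ is the minimum over $\Bc$ of the Lagrangian $J(f)-\sum_v\int y^f_vd\nu_v$. This Lagrangian is affine in $\nu$, and it is affine and continuous on the weak-$*$ compact convex set $\Bc$. The minimax theorem \cite{Fan} yields
\begin{equation}\label{dual}
-m=\inf_\pi G(\pi).
\end{equation}

We use the usual threshold rounding. For $\omega\in[0,1)$, let $\pi^\omega_v=\lfloor\pi_v+\omega\rfloor$. This defines an integer-valued potential whose mean over $\omega$ is $\pi$. Since $c_e$ is integer-valued,
\[
\rho_e^{\pi^\omega}(t)=\lfloor c_e(t)+\pi_v(t)+\omega\rfloor-\lfloor\pi_w(t+\tau_e)+\omega\rfloor .
\]
This quantity has mean $\rho^\pi_e(t)$, and it either vanishes or has the sign of $\rho^\pi_e(t)$. Consequently
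\begin{equation}\label{round}
\int_0^1G(\pi^\omega)\,d\omega=G(\pi).
\end{equation}

An integer potential is described by its jump times
\[
\theta^k_v=\big|\{t\in[0,T):\pi_v(t)\ge k\}\big|,\qquad k\in\Z,
\]
where $|\cdot|$ is Lebesgue measure. We have $\theta_v^k=T$ for $k\le 0$. The integer potentials bounded by $n$ form the polytope
\[
\Delta_n=\{T\ge\theta^1_v\ge\dots\ge\theta^n_v\ge0\text{ for all }v\in V\},
\]
with $\theta^k_v=0$ for $k>n$. Split $[0,T-\tau_e)$ into intervals $I$ on which $u_e$ and $c_e$ take constant values $u_{e,I}$ and $c_{e,I}$. Since $(\rho_e^\pi(t))^-$ is the number of integers $k$ with $\pi_v(t)<k\le\pi_w(t+\tau_e)-c_e(t)$, we get
\begin{equation}\label{levels}
G(\pi)=\sum_{k\ge1}\Big[\sum_v\int_0^{\theta^k_v}r_v\,dt+\sum_{e=(v,w)}\sum_Iu_{e,I}\,\big|I\cap[\theta^k_v,\theta_w^{k+c_{e,I}}-\tau_e)\big|\Big].
\end{equation}
In particular, $G$ is continuous and piecewise affine on $\Delta_n$. The next lemma makes the dual problem finite dimensional. It is proved in Appendix \ref{appbound}.

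\begin{Lemma}\label{bound}
There is an integer $M$ with the following property. For every integer potential $\pi$, there is $\pi'\in\Delta_M$ with $G(\pi')\le G(\pi)$. If $\pi$ jumps at a given point $(v_0,t_0)$, then $\pi'$ can be chosen to jump there too.
\end{Lemma}

By \eqref{dual}, \eqref{round} and Lemma \ref{bound}, the set
\[
\Dc=\{\pi\in\Delta_M:\ G(\pi)=-m\}
\]
is nonempty. It is a finite union of polytopes. Define
\begin{align*}
Z_v&=\{t\in(0,T]:\ \text{some }\pi\in\Dc\text{ jumps at }(v,t)\},\\
A^\pm_e&=\{t\in[0,T-\tau_e):\ \pm\rho^\pi_e(t)>0\text{ for some }\pi\in\Dc\}.
\end{align*}
These are projections of sets defined by finite Boolean combinations of linear inequalities. By Fourier--Motzkin elimination they are finite unions of intervals, possibly reduced to points. The following is a form of strict complementarity.

\begin{Lemma}\label{strict}
If $t_0\in(0,T]\setminus Z_{v_0}$, then some optimal flow $f$ satisfies $y^f_{v_0}(t_0)>0$.
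\end{Lemma}

\begin{proof}
For $\lambda\in[0,1]$, let $m(\lambda)$ be the minimum of $J(f)-\lambda y^f_{v_0}(t_0)$ over $\Ac$. Note that $m(1)\le m(0)=m$. The argument leading to \eqref{dual} gives
\begin{equation}\label{duall}
-m(\lambda)=\inf\{G(\pi):\ \text{the jump of $\pi$ at $(v_0,t_0)$ is at least }\lambda\}.
\end{equation}
If this jump is at least $1/2$, then $\pi^\omega$ jumps at $(v_0,t_0)$ for a set of $\omega$ of measure at least $1/2$. By \eqref{round}, we then have $G(\pi)\ge-\frac12m(1)-\frac12m$. Thus $m(1/2)\le\frac12(m+m(1))$.

Let $f$ attain $m(1/2)$. Then
\[
\tfrac12J(f)+\tfrac12\big(J(f)-y^f_{v_0}(t_0)\big)\le\tfrac12m+\tfrac12m(1).
\]
This forces $J(f)=m$ and $y^f_{v_0}(t_0)=m-m(1)$.

Rounding preserves a jump of size at least $1$. By \eqref{round}, Lemma \ref{bound} and compactness, the infimum in \eqref{duall} for $\lambda=1$ is therefore attained at some $\pi\in\Delta_M$. Since $t_0\notin Z_{v_0}$, this potential is not in $\Dc$. Hence $m(1)<m$.
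\end{proof}

\subsection{Existence of a piecewise constant optimal flow}

\begin{Theorem}\label{positive}
Under \textbf{(H1)} and \textbf{(H2)}, problem \eqref{P} has an optimal flow all of whose rates are step functions. The transit times may be arbitrary real numbers in $[0,T)$.
\end{Theorem}

\begin{proof}
The proof has four steps.

\medskip
\noindent\textbf{Step 1.} \textit{Choice of an optimal flow.}

\noindent Stocks are continuous in time. By Lemma \ref{strict} and the Lindel\"of property, there is a sequence $(f^j)_{j\ge1}$ of optimal flows such that, for every $v$ and every $t\in(0,T]\setminus Z_v$, one of the stocks $y^{f^j}_v(t)$ is positive. The flow $f=\sum_j2^{-j}f^j$ is optimal, and its stocks $y_v=y^f_v$ satisfy
\begin{equation}\label{pos}
y_v>0\quad\text{on }(0,T]\setminus Z_v .
\end{equation}
For $\pi\in\Dc$, every term on the right of \eqref{gap} vanishes. By right continuity of $\rho^\pi_e$, each point of $A^+_e$ has a right neighborhood on which $f_e=0$ a.e. Hence $f_e=0$ a.e. on $A^+_e$. Likewise, $f_e=u_e$ a.e. on $A^-_e$.

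\medskip
\noindent\textbf{Step 2.} \textit{Propagation of breakpoints.}

\noindent For $e=(v,w)$, let $\Sigma_e$ be the finite set consisting of $0$, $T-\tau_e$, the jump times of $u_e$ and $c_e$, and the boundary points of $A_e^+$ and $A^-_e$. Let
\[
B_e=(0,T-\tau_e)\setminus(\Sigma_e\cup A^+_e\cup A^-_e).
\]
This open set is a union of components of $\R\setminus\Sigma_e$. By Step 1, $f_e$ is constant on each of the other components.

On $B_e$, the cost $c_e$ is locally constant and $\rho^\pi_e=0$ for all $\pi\in\Dc$. Thus, for $t\in B_e$ and $\pi\in\Dc$,
\begin{equation}\label{link}
\pi\text{ jumps at }(v,t)\iff\pi\text{ jumps at }(w,t+\tau_e).
\end{equation}
In particular, for $t\in B_e$ we have $t\in Z_v$ if and only if $t+\tau_e\in Z_w$. We say that $(v,t)$ and $(w,t+\tau_e)$ are \emph{linked} if $t\in B_e\cap Z_v$.

The equivalence relation generated by the links has finite classes. Indeed, a point which has a link is a jump of some $\pi\in\Dc$. By \eqref{link}, its whole class consists of jumps of this same $\pi$, and there are at most $M|V|$ of them.

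We can therefore choose finite sets $P_v\subset[0,T]$ such that $\{(v,t):t\in P_v\}$ is closed under links and each $P_v$ contains
\begin{itemize}
\item $0$, $T$, the boundary points of $Z_v$ and the jump times of $r_v$,
\item $\Sigma_e$ for each arc $e$ leaving $v$, and $\Sigma_e+\tau_e$ for each arc $e$ entering $v$.
\end{itemize}

\noindent\textbf{Step 3.} \textit{Averaging.}

\noindent For $e=(v,w)$, let $Q_e=P_v\cup(P_w-\tau_e)$. We call \emph{cells} the components of $B_e\setminus Q_e$. A cell is either contained in $Z_v$ or disjoint from it. We call it \emph{tight} in the first case and \emph{loose} in the second.

Fix $0<\eta\le\delta$, with $2\delta$ smaller than the distance between any two distinct points of the same set $Q_e$. We leave each tight cell in one piece. We cut each loose cell into two end pieces of length $\delta$ and finitely many middle pieces of length at most $\eta$. Let $\tilde f_e$ be the mean of $f_e$ on each piece, and let $\tilde f_e=f_e$ outside $B_e$.

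Up to null sets, each $\tilde f_e$ is a step function. Since $u_e$ and $c_e$ are constant on each piece, we have $\tilde f\in\Bc$ and $J(\tilde f)=J(f)$. The difference $\int_0^t(\tilde f_e-f_e)$ vanishes unless $t$ is interior to a piece. In that case its modulus is at most $U$ times the length of the piece, where $U=\max_e\|u_e\|_\infty$. In particular, the stock $\tilde y_v$ of $\tilde f$ equals $y_v$ on $P_v$.

\medskip
\noindent\textbf{Step 4.} \textit{The state constraint.}

\noindent Fix $v$ and a component $I=(p,p')$ of $[0,T]\setminus P_v$. We show that $\tilde y_v\ge0$ on $I$. For an arc $e$ entering $v$, we translate $\tilde f_e$, $B_e$, $Q_e$ and the cells by $\tau_e$, so that all times are read at $v$. For each arc $e$ incident to $v$, either $I\subset B_e$, or $I$ is disjoint from $B_e$ and $\tilde f_e$ is constant on $I$.

\smallskip
\textit{Case 1: $I\subset Z_v$.} Suppose that $I\subset B_e$. A point of $Q_e\cap I$ would be linked to one of the points chosen at the other end of $e$, and would therefore belong to $P_v$. So there is no such point, and $I$ is a tight cell. All incident rates are thus constant on $I$. The function $\tilde y_v$ is affine on $[p,p']$ and nonnegative at both ends.

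\smallskip
\textit{Case 2: $I\cap Z_v=\emptyset$.} All cells of incident arcs which meet $I$ are loose. For each incident arc, the interval $(p,p+\delta)$ is either an end piece or disjoint from $B_e$. Hence $\tilde y_v$ is affine on $[p,p+\delta]$ and equals $y_v$ at both ends, so it is nonnegative there. The same holds on $[p'-\delta,p']$.

Let $R$ be the finite set of points of $I$ lying in $Q_e$ for some incident arc $e$. It does not depend on $\delta$ or $\eta$, and $y_v>0$ on $R$ by \eqref{pos}. At points of $I$ within distance $\delta$ of $R$, we have $|\tilde y_v-y_v|\le|E|U\delta$. So $\tilde y_v\ge0$ at these points if $\delta$ is small enough.

At the remaining points of $[p+\delta,p'-\delta]$, only middle pieces contribute, and $|\tilde y_v-y_v|\le|E|U\eta$. By \eqref{pos}, $y_v$ has a positive minimum on this interval. So $\tilde y_v\ge0$ there if $\eta$ is small enough, given $\delta$.

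\smallskip
There are finitely many pairs $(v,I)$. Choosing first $\delta$ and then $\eta$, we obtain $\tilde f\in\Ac$, and $\tilde f$ is optimal.
\end{proof}

\section{Optimal flows with infinitely many breakpoints}

\subsection{An obstruction to finitely many breakpoints}

Let $k\in\{0,1\}$. A point $t$ is \emph{$C^k$-singular} for a bounded measurable function $\varphi$ on $\R$ if there is no neighborhood of $t$ on which $\varphi$ is a.e. equal to a $C^k$ function.

\begin{Lemma}\label{obstruction}
Let $f$ satisfy \eqref{match}, and let $\Gamma$ be the additive group generated by the transit times. Suppose that a coset $\Lambda$ of $\Gamma$ contains exactly one $C^k$-singular point of $r_v$ and none of $r_w$. Then some $f_e$ has infinitely many $C^k$-singular points. If $k=0$, then some $f_e$ is not of bounded variation.
\end{Lemma}

\begin{proof}
Consider the vector space of germs at $0$ of bounded measurable functions, modulo null functions and $C^k$ germs. Let $[\varphi]_t$ be the class of $\varphi(t+\cdot)$. It is linear in $\varphi$, and it is nonzero exactly when $t$ is $C^k$-singular for $\varphi$. Suppose that each $f_e$ has finitely many singular points. The sums below are then finite, and since $\Lambda-\tau_e=\Lambda$, equation \eqref{match} gives
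\[
\sum_{t\in\Lambda}[r_v]_t=\sum_e\sum_{t\in\Lambda}[f_e]_t=\sum_e\sum_{t\in\Lambda}[f_e]_{t-\tau_e}=-\sum_{t\in\Lambda}[r_w]_t .
\]
The left side is nonzero and the right side is zero, a contradiction.

If $k=0$ and all the $f_e$ have bounded variation, we repeat the computation with the jump $\varphi(t+)-\varphi(t-)$ in place of $[\varphi]_t$. The sums converge absolutely, and we reach the same contradiction.
\end{proof}

\subsection{Constant capacities and costs}

We consider the classical problem on the nodes $a,v,w,z$, with horizon $T=4$, amount $D=3K$ and the following eight arcs.

\begin{center}
\begin{tabular}{cccc}
\hline
arc & transit time & capacity & cost\\
\hline
$(a,v)$ & $1$ & $3K-1$ & $2$\\
$(a,v)$ & $1$ & $2$ & $5/2$\\
$(v,w)$, five arcs & $\tau\in\{1,\alpha,1+\alpha,\beta,1+\beta\}$ & $2K$ & $2-\tau$\\
$(w,z)$ & $1$ & $3K$ & $1$\\
\hline
\end{tabular}
\end{center}

\begin{Theorem}\label{constant}
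For Lebesgue almost every $(\alpha,\beta)\in(0,1)^2$ and all sufficiently large $K$, this problem is feasible. Every optimal flow has a rate with infinitely many discontinuities and a rate of infinite variation, and this remains true after any modification on null sets. The same conclusions hold if storage at $v$ and $w$ is forbidden.
\end{Theorem}

\begin{proof}
Let $h$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$. For almost every $(\alpha,\beta)$, the numbers $1,\alpha,\beta$ are rationally independent and, by Proposition \ref{two}, equation \eqref{cob} has a bounded solution with $(\alpha_1,\alpha_2)=(\alpha,\beta)$. We fix such a pair and take $K\ge1+\|g_1\|_\infty+\|g_2\|_\infty$.

\medskip
\noindent\textbf{Step 1.} \textit{Description of the optimal flows.}

\noindent For a feasible flow, let $x_1$ and $x_2$ be the rates of arrival at $v$ through the first two arcs, and let $x_3$ be the rate of departure from $w$. Then $x_1$ and $x_2$ vanish outside $[1,4)$, $x_3$ vanishes outside $[0,3)$, and
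\[
\int(x_1+x_2)\,dt=\int x_3\,dt=D .
\]
We apply \eqref{moment} to the five middle arcs, with $r_v=x_1+x_2$ and $r_w=-x_3$. After adding the costs of the other three arcs, we find that the total cost is
\[
5D+\int(t-2)x_1\,dt+\int\big(t-\tfrac32\big)x_2\,dt+\int(2-t)x_3\,dt+\int_0^4(y_v+y_w)\,dt .
\]
Under the capacity, support and sign constraints, these four integrals are separately minimal exactly when
\begin{equation}\label{forced}
x_1=(3K-1)\1_{[1,2)},\quad x_2=2\cdot\1_{[1,3/2)},\quad x_3=3K\1_{[2,3)},\quad y_v=y_w=0 .
\end{equation}
For these rates, $x_1+x_2$ and $-x_3$ are the functions \eqref{supply} with $n=2$. By Lemma \ref{gadget}, some feasible flow satisfies \eqref{forced}. Hence the optimal flows are exactly the feasible flows satisfying \eqref{forced}, whether or not storage at $v$ and $w$ is allowed. Their rates on the middle arcs satisfy \eqref{match}.

\medskip
\noindent\textbf{Step 2.} \textit{Discontinuities.}

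\noindent The function $r_v$ is discontinuous at $1$, $\frac32$ and $2$, and $r_w$ is discontinuous at $2$ and $3$. By rational independence, the coset $\frac32+\Z+\alpha\Z+\beta\Z$ contains no integer. Lemma \ref{obstruction} with $k=0$ gives the result.
\end{proof}

\begin{Remark}{\rm
Theorem \ref{constant} shows that \textbf{(H2)} cannot be removed from Theorem \ref{positive}. It is also essential that storage is free and unlimited. Take the two-node network of Subsection \ref{example} with the function $h$ above, and set all arc costs to zero. If we charge a unit holding cost, the optimal flows are again the solutions of \eqref{match} in $\Bc$. If we forbid storage, these are the only feasible flows. None of them is piecewise continuous.}
\end{Remark}

\subsection{A single irrational ratio}

Theorem \ref{constant} uses three rationally independent transit times. With a piecewise affine supply, any two are enough.

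\begin{Theorem}\label{every}
For every irrational $\alpha\in(0,1)$, there is a feasible problem \eqref{P} with two nodes, three arcs with transit times $1$, $\alpha$ and $1+\alpha$, constant capacities and costs, and piecewise affine supply rates, which has no piecewise $C^1$ optimal flow.
\end{Theorem}

\begin{proof}
Let $H(t)={\rm dist}(t,\Z)-\frac14$. Proposition \ref{one} provides $\xi\notin\frac12\Z+\alpha\Z$ such that $h=H-H(\cdot-\xi)$ satisfies \eqref{cob} with $n=1$ and $\|g_1\|_\infty\le1$. Take $K=2$ and the supplies \eqref{supply}. By Lemma \ref{gadget}, the problem is feasible and its optimal flows satisfy \eqref{match}.

The $C^1$-singular points of $r_w$ are integers. Those of $r_v$ are $\frac32$ and some points congruent to $0$, $\xi$ or $\xi+\frac12$ modulo $1$. Among all these points, only $\frac32$ lies in $\frac32+\Z+\alpha\Z$. We conclude by Lemma \ref{obstruction} with $k=1$.
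\end{proof}

\appendix
\section{Appendix}

\subsection{Two results on rotations}

The first result is the construction of \cite{MU}, in the simple case needed here.

\begin{Proposition}\label{two}
Let $h$ be $1$-periodic, equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$. For almost every $(\alpha,\beta)\in(0,1)^2$, there are bounded Borel $1$-periodic functions $g_1$ and $g_2$ with
\[
h=g_1-g_1(\cdot-\alpha)+g_2-g_2(\cdot-\beta).
\]
\end{Proposition}

\begin{proof}
Let $S_\gamma\varphi=\varphi(\cdot-\gamma)$. For $j\ge0$ and $N=2^j$, set
\[
W_{\gamma,j}=\frac1N\sum_{l=0}^{N-1}S_\gamma^l,\qquad h_j=W_{\alpha,j}W_{\beta,j}h .
\]
The Erd\H os--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KuN} states that, for all $x_1,\dots,x_q\in\R/\Z$, every interval $I$ and every integer $L\ge1$,
\[
\Big|\frac{\#\{l:x_l\in I\}}q-|I|\Big|\le C_0\Big(\frac1L+\sum_{k=1}^L\frac1k\Big|\frac1q\sum_{l=1}^qe^{2\pi ikx_l}\Big|\Big),
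\]
where $C_0$ is an absolute constant. We apply it to the $N^2$ points $t-l\alpha-l'\beta$, $0\le l,l'<N$, with $L=N^2$. This gives
\[
\|h_j\|_\infty\le2C_0\Big(\frac1{N^2}+\sum_{k=1}^{N^2}\frac{\mu_N(k\alpha)\mu_N(k\beta)}k\Big),
\qquad\mu_N(x)=\min\Big(1,\frac1{2N\,{\rm dist}(x,\Z)}\Big).
\]
Since $\int_0^1\mu_N(kx)\,dx=(1+\log N)/N$, the integral of the right side over $(\alpha,\beta)$ is $O((j+1)^34^{-j})$. Hence, for almost every $(\alpha,\beta)$,
\begin{equation}\label{summable}
\sum_{j\ge0}2^j\|h_j\|_\infty<\infty .
\end{equation}
We have $h_{j+1}=\frac14(1+S^N_\alpha)(1+S_\beta^N)h_j$ and $1-S_\gamma^N=N(1-S_\gamma)W_{\gamma,j}$. Therefore
\[
h_j-h_{j+1}=(1-S_\alpha)\Big[\frac N2W_{\alpha,j}h_j\Big]+(1-S_\beta)\Big[\frac N4W_{\beta,j}(1+S^N_\alpha)h_j\Big].
\]
By \eqref{summable}, the two brackets are the terms of uniformly convergent series. Their sums $g_1$ and $g_2$ have the required property, because $h_0=h$ and $h_j\to0$.
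\end{proof}

The second result uses a standard telescoping argument along the denominators of $\alpha$.

\begin{Proposition}\label{one}
Let $\alpha$ be irrational and $H(t)={\rm dist}(t,\Z)-\frac14$. There are $\xi\notin\frac12\Z+\alpha\Z$ and a continuous $1$-periodic function $g$ with $\|g\|_\infty\le1$ and
\[
g-g(\cdot-\alpha)=H-H(\cdot-\xi).
\]
\end{Proposition}

\begin{proof}
Write $\varphi^{[q]}=\sum_{l=0}^{q-1}\varphi(\cdot-l\alpha)$, and let $p/q$ run through the convergents of $\alpha$. The Denjoy--Koksma inequality \cite[Chapter VI]{Her} states that $\|\varphi^{[q]}\|_\infty\le{\rm Var}(\varphi)$ for every function $\varphi$ of bounded variation on $\R/\Z$ with mean zero.

If $\varphi$ is a trigonometric polynomial with mean zero, then $\varphi^{[q]}\to0$ uniformly, since $q\alpha-p\to0$. The function $H$ is absolutely continuous with mean zero, so it is a limit of such polynomials in variation. Thus $H^{[q]}\to0$ uniformly.

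Choose convergents $p_j/q_j$, $j\ge1$, such that $\|H^{[q_j]}\|_\infty\le2^{-j}$ and such that the numbers $d_j=q_j\alpha-p_j$ satisfy $0<|d_{j+1}|\le|d_j|/3$. The sums $\xi=\sum_j\epsilon_jd_j$ with $\epsilon_j\in\{0,1\}$ are distinct for distinct sequences. One of them therefore lies outside the countable set $\frac12\Z+\alpha\Z$. For this sequence, let $\xi_j=\sum_{i<j}\epsilon_id_i$ and
\[
g=\sum_{j\ge1}\epsilon_jH^{[q_j]}(\cdot-\xi_j).
\]
Then $\|g\|_\infty\le1$, and
\[
g-g(\cdot-\alpha)=\sum_{j\ge1}\big(H(\cdot-\xi_j)-H(\cdot-\xi_{j+1})\big)=H-H(\cdot-\xi).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{bound}}\label{appbound}

Let $C\ge1$ be an integer bounding all the $|c_e|$. Let $X$ be the finite set consisting of $0$, $T$, the jump times of the $r_v$, the endpoints of the intervals $I$ and $I+\tau_e$ in \eqref{levels}, and $t_0$ if a jump is prescribed. Its cardinality has a bound $N_0$ independent of $t_0$.

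The signed length of a walk in the underlying undirected graph is the sum of the $\pm\tau_e$, where the sign records the direction in which each arc is traversed. Choose $\eps>0$ such that the signed length of every simple cycle is either zero or larger than $2|V|\eps$ in modulus. Set
\[
N_1=|V|(N_0+2C),\qquad L=2C|V|N_1+1,\qquad M=L\big(\lfloor|V|T/\eps\rfloor+1\big).
\]
Let $\pi\in\Delta_n$ with $n>M$. It suffices to find $\pi'\in\Delta_{n-1}$ with $G(\pi')\le G(\pi)$ which keeps the prescribed jump, since we can then iterate.

\medskip
\noindent\textbf{Step 1.} \textit{Reduction to a vertex.}

\noindent Consider the following hyperplanes in the variables $\theta^k_v$, $1\le k\le n$:
\begin{gather}
\theta^k_v=x\quad(x\in X),\label{anchor}\\
\theta_v^k=\theta_v^{k+1},\qquad\qquad\theta^l_w=\theta^k_v+\tau_e\quad(e=(v,w),\ |k-l|\le C).\label{tie}
\end{gather}
They cut $\Delta_n$ into polytopes on which $G$ is affine, by \eqref{levels}. The set where $\theta_{v_0}^k=t_0$ for some $k$ is a union of faces of these polytopes. Without increasing $G$ or losing the jump, we may therefore assume that $\pi$ is a vertex.

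Form a graph on $V\times\{1,\dots,n\}$ with one edge for each equation \eqref{tie} that holds at $\pi$. Each of its components contains a variable whose value is in $X$. Otherwise, adding a constant to all the variables of that component would preserve every equation \eqref{anchor} or \eqref{tie} that holds at $\pi$, and $\pi$ would not be a vertex.

\medskip
\noindent\textbf{Step 2.} \textit{Many consecutive levels coincide.}

\noindent The vectors $\theta^k=(\theta^k_v)_{v\in V}$ are nonincreasing in $k$, and the sum of their coordinates decreases by at most $|V|T$ in total. Since $n>M$, there is a block $\cal K$ of $L$ consecutive indices on which each coordinate varies by at most $\eps$. We restrict the graph of Step 1 to $V\times\cal K$.

Fix $k_1\in\cal K$. Any arc $e=(v,w)$ which gives an edge of the restricted graph satisfies $|\theta^{k_1}_w-\theta^{k_1}_v-\tau_e|\le2\eps$. A simple cycle of such arcs thus has signed length at most $2|V|\eps$ in modulus, hence zero. So every closed walk of such arcs has signed length zero. It follows that $\theta^k_v=\theta^l_v$ whenever $(v,k)$ and $(v,l)$ lie in the same component of the restricted graph.

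By Step 1, each of these components contains either a variable with value in $X$, or a variable whose index is among the first $C$ or the last $C$ of $\cal K$. There are at most $|V|N_0$ components of the first kind, because variables with the same node and the same value are connected. There are at most $2C|V|$ of the second kind.

Hence each coordinate takes at most $N_1$ values on $\cal K$. By monotonicity, $\theta^k$ takes at most $|V|N_1$ values there. By the choice of $L$, there are a vector $\theta$ and $2C+1$ consecutive indices $k_0-C,\dots,k_0+C$ in $\cal K$ for which $\theta^k=\theta$.

\medskip
\noindent\textbf{Step 3.} \textit{Removal of one level.}

\noindent Delete the term of index $k_0$ from the sequence $(\theta^k)$. This gives $\pi'\in\Delta_{n-1}$, which jumps at the same points as $\pi$. The $k$-th bracket of \eqref{levels} involves only indices within $C$ of $k$. So the $k$-th bracket for $\pi'$ equals the $k$-th bracket for $\pi$ if $k<k_0$, and the $(k+1)$-th if $k\ge k_0$. Therefore
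\[
G(\pi)-G(\pi')=\sum_v\int_0^{\theta_v}r_v\,dt+\sum_{e=(v,w)}\int_{[\theta_v,\theta_w-\tau_e)}u_e\,dt .
\]
For any $f\in\Ac$, the right side is at least
\[
\sum_v\int_0^{\theta_v}r_v\,dt+\sum_{e=(v,w)}\Big(\int_{-\infty}^{\theta_w-\tau_e}f_e\,dt-\int_{-\infty}^{\theta_v}f_e\,dt\Big)=\sum_vy^f_v(\theta_v)\ge0 .
\]
Since $\Ac\neq\emptyset$, we obtain $G(\pi')\le G(\pi)$.\qed

\end{document}
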